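\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\Pb{{\mathbb P}}
\def\cL{{\mathcal L}}
\def\cI{{\mathcal I}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\e{\varepsilon}
\def\dist{\operatorname{dist}}
\def\pf{\noindent{\bf Proof: \ }}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{The kernels of Tauberian operators on $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Up to a $(1+\e)$-isomorphism, every reflexive subspace of $L_1=L_1(0,1)$ is the kernel of a Tauberian operator on $L_1$ with dense, non closed range, and $\e$ cannot be zero. Every subspace $X$ isometric to $L_q$ or $\ell_q$, $1<q\le 2$, is the kernel of a Tauberian operator with closed range, so that $L_1/X$ embeds into $L_1$. However, for each $1<p<2$ some subspace of $\ell_p$ is not isomorphic to the kernel of any operator on $L_1$ with closed range.
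\end{abstract}

\section{Introduction}

An operator $T:X\to Y$ between Banach spaces is Tauberian if $T^{**}$ sends no element of $X^{**}\setminus X$ into $Y$. Equivalently, a bounded set is relatively weakly compact as soon as its image under $T$ is. The kernel $\cN(T)$ of a Tauberian operator is reflexive, and an operator with reflexive kernel and closed range $\cR(T)$ is Tauberian. When $X=L_1(\mu)$ with $\mu$ finite and nonatomic, the results of Gonz\'alez and Mart\'inez-Abej\'on \cite[Theorem 4.1.3 and Proposition 4.1.8]{gon} show that $T$ is Tauberian iff there is $c>0$ such that
\begin{equation}\label{small}
\|Tf\|\ge c\|f\|\qquad\text{whenever }\mu(f\ne0)\le c .
\end{equation}

Johnson, Nasseri, Schechtman and Tkocz \cite{jnst} used an ultraproduct of expander matrices to construct a Tauberian operator on $L_1=L_1(0,1)$ with infinite dimensional kernel. From it they obtained an injective Tauberian operator with dense, non closed range. Their construction does not identify the kernel. Recently Nasseri \cite{nas} proved that the span of the Rademacher functions is the kernel of an operator on $L_1$ with closed range, or equivalently that the quotient by this span embeds into $L_1$. This answered a question from \cite{gm97}, where it is also shown that the quotient of $L_1$ by another copy of $\ell_2$ does not embed into $L_1$. Thus the position of a subspace matters, and one is led to ask which reflexive subspaces of $L_1$, once suitably repositioned, are kernels of Tauberian operators, and whether the range can always be made closed.

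We answer both questions. Every reflexive subspace of $L_1$ is $(1+\e)$-isomorphic to the kernel of a Tauberian operator on $L_1$ with dense, non closed range (Theorem \ref{all}). The subspace $\{0\}$ gives the main theorem of \cite{jnst}, now without expanders or ultraproducts. The result is optimal, because there is a Hilbertian subspace of $L_1$ no isometric copy of which is even contained in the kernel of a Tauberian operator on $L_1$ (Theorem \ref{kashin}).

The range can be made closed for a large class of kernels (Theorem \ref{closed}). In particular, $L_1/X$ embeds into $L_1$ whenever $X$ is isometric to $L_q$ or $\ell_q$ with $1<q\le2$. As far as we know, no kernel of this kind that is not isomorphic to a Hilbert space was known before. In general, though, the range cannot be made closed. For each $1<p<2$ there is a subspace $X$ of $\ell_p$ such that $L_1/X'$ fails to embed into $L_1$ for {\em every} subspace $X'$ of $L_1$ isomorphic to $X$ (Theorem \ref{never}).

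Scalars are real and measure spaces are standard and $\sigma$-finite. So every $L_1(\mu)$ embeds isometrically into $L_1$, and is isometric to $L_1$ if $\mu$ is nonatomic. An operator is regular if it is a difference of positive operators, and $s'$ is the exponent conjugate to $s$.

\section{The examples}

Condition (\ref{small}) will be verified by means of the following observation.

\begin{lm}\label{indep}
If $f_1,\dots,f_n$ are independent and $\Pb(f_i\ne0)\le\tau$ for all $i$, then $\|\sum f_i\|_1\ge(1-\tau)^{n-1}\sum\|f_i\|_1$.
\end{lm}
\pf Integrate over the disjoint events on which exactly one $f_i$ is non zero. \qed

\begin{thm}\label{all}
Let $X$ be a reflexive subspace of $L_1$ and $\e>0$. There is a Tauberian operator on $L_1$ with dense, non closed range whose kernel is $(1+\e)$-isomorphic to $X$. Consequently, the kernels of Tauberian operators on $L_1$ are, up to isomorphism, exactly the reflexive subspaces of $L_1$.
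\end{thm}
\pf By Rosenthal's theorem \cite{ros73}, after a change of density $X$ is a subspace of $L_1(\Omega)$, with $\Omega$ a nonatomic probability space, and $\|x\|_p\le K\|x\|_1$ on $X$ for some $1<p\le2$ and $K<\infty$. Replacing $\Omega$ by $\Omega\times(0,1)$, we may assume that $X$ has infinite codimension in $L_p(\Omega)$.

Let $\Theta$ be the product of copies of $\Omega$ indexed by the vertices of the infinite rooted binary tree. Write its points as $\omega=(\omega_0,\omega',\omega'')$, where $\omega_0\in\Omega$ is the coordinate at the root and $\omega',\omega''\in\Theta$ come from the two subtrees. Regard functions on $\Omega$ as functions of $\omega_0$. Fix $1/2<a<2^{-1/p}$ and put
\[
(\beta F)(\omega)=a\big(F(\omega')-F(\omega'')\big).
\]
The norm of $\beta$ is at most $2a$ on $L_1(\Theta)$ and at most $\sqrt2\,a$ on $L_2(\Theta)$. By interpolation it is at most $2^{1/p}a<1$ on $L_p(\Theta)$. For $\delta>0$ define
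\[
T_0:L_1(\Omega)\oplus_1L_1(\Theta)\to L_1(\Theta),\qquad T_0(x,F)=F-\beta F-\delta x .
\]
If $x$ and $F$ have supports of measure at most $\tau$, Lemma \ref{indep} gives
\[
\|T_0(x,F)\|\ge(1-\tau)^2\big(2a\|F\|+\delta\|x\|\big)-\|F\|.
\]
Since $2a>1$, the operator $T_0$ is Tauberian. Its range contains $L_p(\Theta)$ and so is dense.

For $x\in L_p(\Omega)$ let $Gx=\delta\sum_{n\ge0}\beta^nx$, so that $(x,Gx)\in\cN(T_0)$. If $\delta$ is small, then $\|Gx\|_1\le\e\|x\|_1$ on $X$. Hence $X'=\{(x,Gx):x\in X\}$ is $(1+\e)$-isomorphic to $X$, and it has infinite codimension in $\cN(T_0)$.

We finish with the device used in \cite{jnst}. By \cite[Lemma 3]{jnst} there is an injective nuclear operator with dense range from $\cN(T_0)/X'$ into $\ell_1$. Extend it to a nuclear operator on the quotient of the whole domain by $X'$, and let $u$ be its composition with the quotient map. The operator $T=(T_0,u)$ into $L_1(\Theta)\oplus_1\ell_1$ is Tauberian and has kernel $X'$. Its range is dense, since $\cR(T_0)$ is dense in $L_1(\Theta)$ and $u\,\cN(T_0)$ is dense in $\ell_1$. It is not onto, since $u$ is compact. Finally, its domain is isometric to $L_1$ and its target is isomorphic to $L_1$. \qed

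For the questions considered here, isometric subspaces of $L_1$ behave alike. We use the fact that every linear isometry from a subspace of $L_1$ into $L_1$ extends to a norm one operator on $L_1$. This is a consequence of the equimeasurability theorem of Plotkin and Rudin; see \cite{lus,har}.

\begin{lm}\label{isom}
Let $X$ and $X'$ be isometric subspaces of $L_1$. If some Tauberian operator on $L_1$ vanishes on $X'$, the same is true for $X$. If $X'$ is the kernel of an operator on $L_1$ with closed range, so is $X$.
\end{lm}
\pf Let $A$ and $B$ be norm one extensions of an isometry from $X$ onto $X'$ and of its inverse. If $T'$ vanishes on $X'$, then $T=(T'A,\,I-BA)$ vanishes on $X$. Suppose that $T'$ is Tauberian, $W$ is bounded and $TW$ is relatively weakly compact. Then $AW$ is relatively weakly compact, and hence so is $W\subset BAW+(I-BA)W$. The second assertion follows from $\dist(f,X)\le\|f-BAf\|+\dist(Af,X')$. \qed

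The examples with closed range live on Poisson space, for which we refer to \cite{lp}. Fix $1<q<2$ and a measure space $(\Omega,\mu)$. Give $\Omega\times\Z$ the measure $\sigma$ that equals $2^k\mu$ on the level $\Omega\times\{k\}$, and write functions on $\Omega\times\Z$ as sequences $h=(h_k)$. Let $\eta$ be a Poisson process with intensity $\sigma$ and let $\Pb$ be its law, which is nonatomic. Put
\[
\cL_s=L_s(\Pb),\qquad E_s=L_s(\sigma)+L_2(\sigma),\qquad \cI h=\int h\,d(\eta-\sigma).
\]
We need two standard facts.

First, for $1<s\le2$,
\begin{equation}\label{ros}
\|\cI h\|_s\le2\|h\|_s,\qquad \|\cI h\|_2=\|h\|_2,\qquad \|\cI h\|_{s'}\le C_s\max(\|h\|_2,\|h\|_{s'}).
\end{equation}
The last estimate is Rosenthal's inequality \cite{ros70}. By duality, $\cI$ is an isomorphism from $E_s$ into $\cL_s$, and the orthogonal projection onto the first chaos $\cI L_2(\sigma)$ extends to a bounded projection of $\cL_s$ onto $\cI E_s$ (cf.\ \cite[Section 8]{jmst}).

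Second, call $R$ doubly substochastic if it is a positive contraction on both $L_1(\sigma)$ and $L_\infty(\sigma)$. Its second quantization $\Gamma(R)$, which acts as $R^{\otimes n}$ on the $n$th chaos of $\cL_2$, is then a positive contraction on every $\cL_s$ \cite{sur}. Indeed, move or delete the points of $\eta$ independently according to the kernel of $R$, and add an independent Poisson process to restore the intensity $\sigma$. Then $\Gamma(R)F$ is the conditional expectation, given $\eta$, of the value of $F$ at the new process. We have $\Gamma(R)\cI=\cI R$ and $\Gamma(R_1R_2)=\Gamma(R_1)\Gamma(R_2)$.

For a function $x$ on $\Omega$ let $\hat x=(2^{-k/q}x)_{k\in\Z}$. If $1<s<q$, then $E_s$ is the Orlicz space of $\varphi(t)=\min(t^s,t^2)$, and $\sum_k2^k\varphi(2^{-k/q}t)$ is comparable to $t^q$. So $\hat x\in E_s$ iff $x\in L_q(\mu)$, with equivalent norms. Put
\[
jx=\cI\hat x,\qquad V=jL_q(\mu).
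\]
Then $\|jx\|_s$ is equivalent to $\|x\|_q$ for every $1<s<q$, and by H\"older's inequality also for $s=1$. The operator $(Dh)_k=h_{k-1}/2$ is doubly substochastic and $\|Dh\|_s=2^{-1/s'}\|h\|_s$. Set
\[
\Phi=I-2^{1/q'}\Gamma(D).
\]

\begin{lm}\label{phi}
If $1<r<q$ and $r'<2q'$, then $\Phi$ maps $\cL_r$ onto itself and has kernel $V$.
\end{lm}
\pf Let $\Pi$ be the projection onto the chaoses of order at least two, which is bounded on $\cL_s$ for $1<s\le 2$. The three summands of $\cL_r=\R1\oplus\cI E_r\oplus\Pi\cL_r$ are invariant under $\Phi$, and $\Phi$ is invertible on the first.

The operators $\Gamma(D)^n\Pi$ have norm at most $2^{-n}$ on $\cL_2$, and they are uniformly bounded on $\cL_s$ for each $1<s<r$. So their norms on $\cL_r$ are $O(2^{-n\theta})$, where $1/r=(1-\theta)/s+\theta/2$. As $s\downarrow1$ we have $\theta\to2/r'>1/q'$. Thus $2^{1/q'}\Gamma(D)$ has spectral radius less than one on $\Pi\cL_r$, and $\Phi$ is invertible there.

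On $E_r$ the operator $\Phi$ acts as $I-S$, where $(Sh)_k=2^{-1/q}h_{k-1}$. On $L_s(\sigma)$ the operator $S$ is $2^{1/s-1/q}$ times a surjective isometry. So $I-S$ is invertible on each of $L_r(\sigma)$ and $L_2(\sigma)$, and therefore maps their sum onto itself. Its kernel in $E_r$ consists of the functions $\hat x$ with $x\in L_q(\mu)$. \qed

The last paragraph is in essence the Lions--Peetre description of $L_q$ as a real interpolation space between $L_r$ and $L_2$.

Call an operator $R$ on $L_q(\mu)$ {\em admissible} if it is a linear combination $\sum c_iR_i$ of doubly substochastic operators. Fix such a representation, let the $R_i$ act on each level of $\Omega\times\Z$ separately, and put $\tilde R=\sum c_i\Gamma(R_i)$. Then $\tilde R$ is regular on every $\cL_s$, and
\begin{equation}\label{tilde}
\tilde R\Phi=\Phi\tilde R,\qquad \tilde Rj=jR .
\end{equation}

The operator $T_1$ in the next proof is an analogue of the linearity test of \cite{blr}. The passage from $L_r$ to $L_1$ by a tail estimate and truncation follows the same plan as in \cite{nas}.

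\begin{thm}\label{closed}
Let $1<q<2$ and let $R$ be a regular operator on $L_q(\mu)$ with closed range. Every subspace $X$ of $L_1$ isometric to $\cN(R)$ is the kernel of a Tauberian operator on $L_1$ with closed range. Consequently, $L_1/X$ embeds into $L_1$.
\end{thm}
\pf After a change of density, a given positive operator on $L_q$ is bounded on both $L_1$ and $L_\infty$ \cite{wei}. Applying this to $|R|$, we may assume that $R$ is admissible.

We may also assume that $j$ is a multiple of an isometry from $\cN(R)$ into $\cL_1$. To see this, let $J=\{u:1\le|u|<2\}$ carry Lebesgue measure, let $\phi(u)=\operatorname{sign}(u)|u|^{-1/q}$, and let $\pi$ be the orthogonal projection onto $\R\phi$ in $L_2(J)$. Replace $\Omega$ by $\Omega\times J$ and $R$ by $R\otimes\pi+I\otimes(I-\pi)$. This operator is admissible, has closed range, and has kernel $\cN(R)\otimes\phi$. The substitution $w=2^ku$ shows that $j(x\otimes\phi)$ is the compensated integral of $x\otimes\operatorname{sign}(w)|w|^{-1/q}$ against a Poisson process on $\Omega\times\R$ with intensity $\mu\otimes dw$. It is therefore symmetric $q$-stable, with $L_1$ norm proportional to $\|x\|_q$.

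Let $\eta'$ be an independent copy of $\eta$, and obtain $\zeta$ by moving every point of $\eta+\eta'$ up one level. Then $\zeta$ has the same law as $\eta$. Define $T_1:\cL_1\to L_1(\Pb\times\Pb)$ by
\[
T_1F=F(\eta)+F(\eta')-2^{1/q}F(\zeta).
\]
This operator is bounded for all the $L_s$ norms, and it vanishes on $V$ because $\hat x_{k+1}=2^{-1/q}\hat x_k$. If $\Pb(F\ne0)\le\tau$, then $\|T_1F\|_1\ge(2(1-\tau)-2^{1/q})\|F\|_1$ by Lemma \ref{indep}. So $T_1$ is Tauberian. Given $\zeta$, each of $\eta$ and $\eta'$ arises by moving the points of $\zeta$ down one level and keeping each with probability $1/2$. Hence
\begin{equation}\label{cond}
\E[T_1F\mid\zeta]=\big(2\Gamma(D)F-2^{1/q}F\big)(\zeta)=-2^{1/q}(\Phi F)(\zeta).
\end{equation}

We claim that
\begin{equation}\label{est}
\dist_{\cL_1}(F,V)\le C\|T_1F\|_1\qquad(F\in\cL_1).
\end{equation}
If not, there are $F_n$ with $\|F_n\|_1\le2$, $\dist(F_n,V)=1$ and $\|T_1F_n\|_1\to0$. Since $T_1$ is Tauberian, $(F_n)$ is uniformly integrable. We may assume that it converges in distribution to some $\xi$. If $\xi'$ is an independent copy of $\xi$, then $\xi+\xi'$ has the law of $2^{1/q}\xi$. Thus $g(t)=-\log|\E e^{it\xi}|$, which is finite and continuous near zero, satisfies $g(2^{-1/q}t)=g(t)/2$. It follows that
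\[
1-\E\cos t(\xi-\xi')\le2g(t)\le C|t|^q
\]
near zero. So $\xi-\xi'$, and with it $\xi$, has finite moments of all orders less than $q$.

Fix $1<r<s<q$ with $r'<2q'$. The truncations of $F_n$ at a fixed height have $\cL_s$ norms converging to a limit that is at most $\|\xi\|_s$. Hence there are heights $K_n$, tending to infinity slowly, such that the truncations $G_n$ of $F_n$ at $\pm K_n$ are bounded in $\cL_s$. By uniform integrability, $\|F_n-G_n\|_1\to0$. Now $T_1G_n$ tends to zero in $L_1$ and is bounded in $L_s$, so it tends to zero in $L_r$. By (\ref{cond}), $\|\Phi G_n\|_r\to0$, and Lemma \ref{phi} gives $\dist_{\cL_r}(G_n,V)\to0$. This contradicts $\dist(F_n,V)=1$ and proves (\ref{est}).

Let $T=(T_1,\tilde R)$, which vanishes on $j\cN(R)$. Given $F$, use (\ref{est}) to choose $x$ with $\|F-jx\|_1\le C\|TF\|$. By (\ref{tilde}), $\|Rx\|_q\le C\|\tilde Rjx\|_1\le C\|TF\|$, where $C$ may change from one occurrence to the next. Since $R$ has closed range, $\dist(F,j\cN(R))\le C\|TF\|$. So $T$ has closed range and kernel $j\cN(R)$, which is isometric to $X$. By Lemma \ref{isom}, $X$ is the kernel of an operator on $L_1$ with closed range. That operator is Tauberian because $X$ is reflexive. \qed

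\begin{co}\label{lq}
If $X\subset L_1$ is isometric to $L_q(0,1)$ or $\ell_q$, where $1<q\le2$, then $L_1/X$ embeds into $L_1$. This applies to the closed span of any sequence of independent symmetric $q$-stable or Gaussian variables.
\end{co}
\pf For $q<2$ take $R=0$. For $q=2$ let $\gamma$ be the standard Gaussian measure on $\R^{\mathbb N}$, and let $M$ be the Mehler operator, which is positive and multiplies the $n$th chaos by $2^{-n}$. It maps $L_{3/2}(\gamma)$ into $L_2(\gamma)$ \cite{nel}. So on the part of $L_{3/2}(\gamma)$ spanned by the chaoses of order at least two, its spectral radius is at most $1/4$. Thus $R=I-2M$ has closed range on $L_{3/2}(\gamma)$, and its kernel is the first chaos, which is isometric to $\ell_2$. \qed

As in \cite{jnst}, duality yields operators on $\ell_\infty$.

\begin{co}
For every reflexive subspace $X$ of $L_1$ there is an injective operator $S$ on $\ell_\infty$ with non closed range such that $\ell_\infty/\overline{\cR(S)}$ is isomorphic to $X^*$. For every $2\le s<\infty$ there is an operator on $\ell_\infty$ with closed range whose cokernel is isomorphic to $L_s(0,1)$.
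\end{co}
\pf If $T$ is Tauberian on $L_1$, then $\cN(T^{**})=\cN(T)$, so $\overline{\cR(T^*)}=\cN(T)^\perp$ and $L_\infty/\overline{\cR(T^*)}=\cN(T)^*$. Take $T$ from Theorem \ref{all} or Corollary \ref{lq}, and recall that $L_\infty$ is isomorphic to $\ell_\infty$ \cite[Theorem 4.3.10]{ak}. \qed

\section{The counterexamples}

We first show that $\e$ cannot be zero in Theorem \ref{all}. This strengthens the example in \cite{gm97} mentioned in the introduction. The argument is in the spirit of Figiel and Johnson \cite{fj}.

\begin{thm}\label{kashin}
There is a subspace $H$ of $L_1$, isomorphic to $\ell_2$, such that no Tauberian operator on $L_1$ vanishes on an isometric copy of $H$.
\end{thm}
\pf Let $N=2^n$ and identify $\R^N$ with the span of the indicators of the dyadic intervals $\Delta_1,\dots,\Delta_N$ of length $1/N$. By Kashin's theorem \cite{kas} there are an absolute constant $K$ and subspaces $H_n\subset\R^N$ such that $\|x\|_{L_2}\le K\|x\|_{L_1}$ on both $H_n$ and $H_n^\perp$. Let $H$ be the closed span in $L_1((0,1)^2)$ of the spaces $r_n\otimes H_n$, where $(r_n)$ are the Rademacher functions. For $x_n\in H_n$, the inequalities of Khintchine and Minkowski give
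\[
\sqrt2\,\Big\|\sum r_n\otimes x_n\Big\|_1\ge\Big(\sum\|x_n\|_1^2\Big)^{1/2}\ge K^{-1}\Big\|\sum r_n\otimes x_n\Big\|_2 .
\]
So $H$ is isomorphic to $\ell_2$.

By Lemma \ref{isom} it is enough to show that an operator $T$ into $L_1$ that vanishes on $H$ is not Tauberian. Put $a_i=T(r_n\otimes1_{\Delta_i})$. Almost everywhere the vector $(a_i)_{i\le N}$ belongs to $H_n^\perp$, and so
\[
\int\Big(\sum a_i^2\Big)^{1/2}\le KN^{-1/2}\sum\|a_i\|_1\le K\|T\|N^{-1/2}.
\]
Averaging over signs, we find $f=\sum_{i\le N^{3/4}}\pm\,r_n\otimes1_{\Delta_i}$ with $\|Tf\|\le K\|T\|N^{-1/2}$. Both $\|f\|_1$ and the measure of the support of $f$ are of order $N^{-1/4}$. So (\ref{small}) fails. \qed

To show that the range in Theorem \ref{all} cannot always be made closed, we need an obstruction that survives a change of position. It is a lifting property, obtained by chasing a diagram formed by $\Phi$, an operator commuting with $\Phi$, and the operator with closed range. Given $1<p<2$, fix exponents
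\[
1<r<p<q<2\qquad\text{with}\qquad r'<2q',
\]
and keep the Poisson space notation of Section 2.

\begin{lm}\label{lift}
Suppose that a subspace $X$ of $\ell_p$ is isomorphic to the kernel of an operator on $L_1$ with closed range. Let $P$ be an admissible operator on $L_q(\mu)$ with $\|P\|<1$. Then there is a constant $C$ with the following property. Let $(f_i)$ be a finitely non zero sequence in $\cL_p$ such that $\sum\xi_if_i\in V$ for all $\xi\in X^\perp\subset\ell_{p'}$. Then there are $z_i\in\cL_r$ with
\[
\Big(\sum\|z_i\|_r^p\Big)^{1/p}\le C\Big(\sum\|f_i\|_p^p\Big)^{1/p}
\]
such that $\sum\xi_iz_i=j(I-P)^{-1}x$ whenever $\xi\in X^\perp$ and $\sum\xi_if_i=jx$.
\end{lm}
\pf Put $A=I-\tilde P$. By (\ref{tilde}), $A$ commutes with $\Phi$, and its restriction $A_V$ to $V$ is invertible, with $A_V^{-1}j=j(I-P)^{-1}$. The operators $A$ and $\Phi$ are regular. So for every Banach space $B$ they act boundedly on $L_r(\Pb;B)$, and they commute with operators applied to the values.

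Let $Q$ be an operator on $L_1$ with closed range $Y$, and let $U$ be an isomorphism of $X$ onto $\cN(Q)$. Since $X$ has type $p>r$, Maurey's factorization theorem \cite{mau} allows us to assume, after a change of density, that $Q$ acts on $L_1(\nu)$ for a probability $\nu$ and that $U$ is bounded from $X$ into $L_r(\nu)$. Regard $f=(f_i)$ as an element of $L_p(\Pb;\ell_p)$ of norm one. Every element chosen below has norm bounded independently of $f$. We use twice the fact that a surjection between Banach spaces induces a surjection between the corresponding vector valued $L_r$ spaces.

By hypothesis $\Phi f$ takes its values in $X$. Thus $U\Phi f$ belongs to $L_r(\Pb;L_r(\nu))=L_r(\nu;\cL_r)$. By Lemma \ref{phi} there is $g\in L_r(\nu;\cL_r)$ with $\Phi g=U\Phi f$. We have contractive inclusions
\[
L_r(\nu;\cL_r)\subset L_1(\nu;\cL_r)\subset L_r(\Pb;L_1(\nu)).
\]
The operator $Q$ acts boundedly on the last two spaces, the first of these being the projective tensor product of $L_1(\nu)$ and $\cL_r$. The two actions agree, as one checks on elementary tensors.

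Since $\Phi Qg=QU\Phi f=0$, we have $Qg\in L_1(\nu;V)$. So we can define $w=A_V^{-1}Qg\in L_1(\nu;V)$. For every $\chi\in Y^\perp\subset L_\infty(\nu)$,
\[
\int w\chi\,d\nu=A_V^{-1}\int(Qg)\chi\,d\nu=0 .
\]
Therefore $w\in L_r(\Pb;Y)$, and there is $h\in L_r(\Pb;L_1(\nu))$ with $Qh=w$. Now $Q\Phi h=\Phi w=0$ and $Q(Ah-g)=Aw-Qg=0$. Hence there are $b,c\in L_r(\Pb;X)$ with
\[
\Phi h=Ub,\qquad Ah-g=Uc .
\]
Then $U(Ab-\Phi c)=\Phi g=U\Phi f$, that is,
\begin{equation}\label{cocycle}
Ab=\Phi(c+f).
\end{equation}

We are now back in $\ell_p$ and can work with coordinates. By Lemma \ref{phi}, choose $y_i\in\cL_r$ with $\Phi y_i=b_i$ and $\|y_i\|_r\le C\|b_i\|_r$. By (\ref{cocycle}), $c_i+f_i-Ay_i\in V$. Put
\[
z_i=y_i+A_V^{-1}(c_i+f_i-Ay_i),
\]
so that $\Phi z_i=b_i$ and $Az_i=c_i+f_i$. Since $r<p$, the norm of $\ell_p(\cL_r)$ is dominated by that of $L_r(\Pb;\ell_p)$, which gives the required bound on $(z_i)$. Finally, $b$ and $c$ take values in $X$. So for $\xi\in X^\perp$ we get $\Phi\sum\xi_iz_i=0$ and $A\sum\xi_iz_i=\sum\xi_if_i$, which is the last assertion. \qed

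We violate the conclusion of Lemma \ref{lift} with tensor powers of the random matrices that were used in \cite{bdgjn} to produce uncomplemented subspaces of $L_p$. A tensor power can be applied one factor at a time, and this lets us place all the powers inside a single resolvent $(I-P)^{-1}$.

\begin{thm}\label{never}
For every $1<p<2$ there is a subspace $X$ of $\ell_p$ that is not isomorphic to the kernel of any operator on $L_1$ with closed range. Equivalently, if $X'\subset L_1$ is isomorphic to $X$, then $L_1/X'$ does not embed into $L_1$.
\end{thm}
\pf By \cite{bgn} there is $K=K(q)$ such that for every $d_0$, with $N_0=\lfloor d_0^{q'/2}\rfloor$, some $d_0\times N_0$ matrix $v_0$ with entries $\pm d_0^{-1/2}$ has norm at most $K$ from $\ell_q^{N_0}$ to $\ell_2^{d_0}$. Let $\kappa=(1/p-1/q)/(2/p-1)>0$. Since $q'>2$, we can fix $d_0$ so large that
\begin{equation}\label{choice}
2K\sqrt{r'}\,(d_0/N_0)^\kappa<1 .
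\end{equation}
For $n\ge1$ write $d=d_0^n$, $N=N_0^n$, $v=v_0^{\otimes n}$ and $\lambda=(N/d)^{1/p'}$. Then $v$ is a $d\times N$ matrix with entries $\pm d^{-1/2}$. Define
\[
X_n=\{(x,y)\in\ell_p^N\oplus_p\ell_p^d:\ vx+\lambda y=0\},\qquad X=\Big(\sum_nX_n\Big)_p\subset\ell_p .
\]
Thus $X_n^\perp=\{(v^*\psi,\lambda\psi):\psi\in\R^d\}$. Suppose that $X$ is isomorphic to the kernel of an operator on $L_1$ with closed range. Below, $C$ denotes constants that do not depend on $n$.

We first define $P$. Give $G=\{-1,1\}^{d_0}$ the uniform probability, and let $\rho$ send the unit vectors of $\ell_2^{d_0}$ to the coordinate functions on $G$. Then $u=(2K)^{-1}\rho v_0$ has norm at most $1/2$ from $\ell_q^{N_0}$ to $L_q(G)$. Let $\Omega$ be the disjoint union of the sets
\[
\Omega_{n,i}=G^i\times\{1,\dots,N_0\}^{n-i}\qquad(n\ge1,\ 0\le i\le n),
\]
with product measures, using counting measure on $\{1,\dots,N_0\}$. For $i<n$, let $P$ map $L_q(\Omega_{n,i})$ to $L_q(\Omega_{n,i+1})$ by applying $u$ in the variable numbered $i+1$. Let $P$ vanish on $L_q(\Omega_{n,n})$. Then $\|P\|\le1/2$. The positive and negative parts of $P$ are bounded on $L_1(\mu)$ and $L_\infty(\mu)$, because every block of $P$ is given by the same finite matrix $u$. So $P$ is admissible.

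Fix $n$ and identify $\ell_q^N$ with $L_q(\Omega_{n,0})$. For $x\in\ell_q^N$, the restriction of $(I-P)^{-1}x$ to $\Omega_{n,n}=G^n$ is $(2K)^{-n}\rho^{\otimes n}vx$. For $\psi\in\ell_2^d$ put $\Psi\psi=\cI h$, where $h$ equals $\rho^{\otimes n}\psi$ on $\Omega_{n,n}\times\{0\}$ and vanishes elsewhere. The map $\rho^{\otimes n}$ is an isometry into $L_2(G^n)$. By the inequalities of Khintchine and Minkowski, it has norm at most $(r')^{n/2}$ into $L_{r'}(G^n)$. Using (\ref{ros}) we obtain
\begin{equation}\label{psi}
\begin{gathered}
\|\Psi\psi\|_{r'}\le C(r')^{n/2}\|\psi\|_2,\\
\E\big[\,j(I-P)^{-1}x\cdot\Psi\psi\,\big]=(2K)^{-n}\langle vx,\psi\rangle .
\end{gathered}
\end{equation}

Next we choose $f$. Take an integer $k_0$ such that, with $t=2^{k_0}$, the number $t^{1/p-1/2}$ is within a factor two of $(d/N)^{1/2}$. Write $j=j_-+j_+$, where $j_-$ uses the levels $k\le k_0$ and $j_+$ uses the levels $k>k_0$. Summing geometric series in (\ref{ros}) gives
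\[
\|j_-x\|_p\le Ct^{1/p-1/q}\|x\|_p,\qquad \|j_+x\|_p\le\|j_+x\|_2\le Ct^{1/2-1/q}\|x\|_2 .
\]
On the $N+d$ coordinates of the $n$th block of $\ell_p$ put
\[
f_i=j_-e_i\quad(i\le N),\qquad f_{N+l}=\lambda^{-1}j_+v^*e_l\quad(l\le d),
\]
and let $f$ vanish on all other blocks. If the $n$th block of $\xi\in X^\perp$ is $(v^*\psi,\lambda\psi)$, then $\sum\xi_if_i=j_-v^*\psi+j_+v^*\psi=jv^*\psi$. So Lemma \ref{lift} applies. Since $\|v^*e_l\|_2=(N/d)^{1/2}$ and $\lambda^{-1}d^{1/p}=N^{1/p}d/N$, it produces $(z_i)$ with
\begin{equation}\label{zbound}
\begin{aligned}
\Big(\sum\|z_i\|_r^p\Big)^{1/p}&\le CN^{1/p}\Big(t^{1/p-1/q}+(d/N)^{1/2}t^{1/2-1/q}\Big)\\
&\le CN^{1/p}(d/N)^\kappa
\end{aligned}
\end{equation}
and
\[
\sum_{i\le N}v_{li}z_i+\lambda z_{N+l}=j(I-P)^{-1}v^*e_l\qquad(l\le d).
\]
Multiply the last identity by $\Psi e_l$, take expectations, and sum over $l$. By (\ref{psi}) and $\operatorname{tr}vv^*=N$,
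\[
(2K)^{-n}N=\sum_{i\le N}\E[z_i\,\Psi ve_i]+\lambda\sum_{l\le d}\E[z_{N+l}\,\Psi e_l].
\]
Now $\|ve_i\|_2=1$ and $\lambda d^{1/p'}=N^{1/p'}$. By H\"older's inequality, (\ref{psi}) and (\ref{zbound}), the right side is at most $C(r')^{n/2}N(d/N)^\kappa$. Therefore
\[
1\le C\Big(2K\sqrt{r'}\,(d_0/N_0)^\kappa\Big)^n
\]
for every $n$, which contradicts (\ref{choice}). \qed

Theorem \ref{never} fails for $p=2$, by \cite{nas} or Corollary \ref{lq}. Theorems \ref{closed} and \ref{never} leave open the problem of describing intrinsically the reflexive spaces that are isomorphic to kernels of operators on $L_1$ with closed range. In particular, we do not know whether regularity can be omitted in Theorem \ref{closed}, even when $R$ is a projection and the kernel is prescribed only up to isomorphism.

\end{document}
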